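\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Pressureless gas in a strong magnetic field]{Life span and asymptotics of a pressureless gas in a strong magnetic field of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pressureless gas, strong magnetic field, life span, oscillations}
\subjclass[2020]{Primary 35B40; Secondary 35B44, 76W05}
\maketitle

{\small\noindent{\bf Abstract.}
We study a three-dimensional pressureless gas in a magnetic field $\eps^{-1}B(x)$ whose intensity and direction both vary. Gallagher and Saint-Raymond proved existence on a uniform time interval for planar flows, in a field of fixed direction bounded away from zero. We obtain uniform existence in any geometry, under a scale-invariant condition which allows $B$ to vanish and which is necessary for planar flows. For fields bounded away from zero, we bound the life span from both sides in terms of the guiding-centre flow, and show that the two bounds coincide for generic data. We also describe the velocity and the density up to an error $O(\eps)$, and find their weak limits.}

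\medskip
{\small\noindent{\bf R\'esum\'e.}
Pour un gaz sans pression tridimensionnel dans un champ $\eps^{-1}B(x)$ d'intensit\'e et de direction variables, nous minorons le temps de vie ind\'ependamment de $\eps$ et calculons sa limite pour des donn\'ees g\'en\'eriques. Nous d\'ecrivons ensuite la vitesse et la densit\'e \`a $O(\eps)$ pr\`es, ainsi que leurs limites faibles.}

\section{Introduction}

This paper deals with the time of existence and the oscillations of a pressureless gas in a strong external magnetic field of general shape.

For a constant field in the plane, Liu and Tadmor \cite{LT} showed that a fast enough rotation prevents breakdown. Gallagher and Saint-Raymond \cite{GSR} treated planar flows in a field of fixed direction whose intensity is variable and bounded below. They proved that the solution exists on a time interval independent of the strength of the field, and described its oscillations. To our knowledge this is still the best result on the inhomogeneous problem. It does not cover curved field lines, motion along the field or zeros of the field, and it proves no upper bound on the life span.

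In general geometry, the motion of a single particle is well understood. The guiding-centre approximation \cite{N} is justified for instance in \cite{FR,BG}, and oscillatory expansions of the flow are studied in \cite{CF1}; see also \cite{CF2}, where oscillating characteristics are inverted for a class of Hamilton--Jacobi equations. For a fluid one must decide whether neighbouring trajectories cross. The gyration, which moves a particle by only $O(\eps)$, enters this question at leading order. Our purpose is to settle that question in three dimensions.

\subsection{The model}
Let $B\in C^\infty(\R^3;\R^3)$ be divergence free. The density $\rho$ and the velocity $u$ obey
\begin{equation}\label{Euler}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=\frac1\eps\,\rho u\wedge B,
\end{equation}
with data $0\le\rho_0\in L^\infty(\R^3)$ and $u_0\in W^{1,\infty}(\R^3)$. As in \cite{GSR}, the velocity is required to satisfy, also in vacuum,
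\begin{equation}\label{Burgers}
\partial_tu+(u\cdot\nabla)u=\frac1\eps\,u\wedge B .
\end{equation}
A \emph{solution on $[0,T]$} consists of a bounded, locally Lipschitz field $u$ on $[0,T]\times\R^3$ satisfying \eqref{Burgers} almost everywhere, and of a locally bounded weak solution $\rho$ of the continuity equation, with the given data. The momentum equation follows. Solutions are unique (Lemma \ref{char}). The \emph{life span} $T_\eps$ is the supremum of the times $T$ for which there is one.

Where $B\ne0$ we write $B=be$ with $b=|B|$, and $v_\perp=v-(v\cdot e)e$. We denote by
$$R(\theta,x)v=(v\cdot e)e+v_\perp\cos\theta+v\wedge e\,\sin\theta$$
the rotation about $e(x)$, so that $\partial_\theta Rv=Rv\wedge e$. The asymptotic results use the assumptions
$$b\in W^{2,\infty}(\R^3),\qquad e\in W^{3,\infty}(\R^3),\leqno(H0)$$
$$b_-=\inf b>0.\leqno(H1)$$
We speak of the \emph{planar case} when $B$ is parallel to $e_3$, $u_0$ is orthogonal to $e_3$, and neither depends on $x_3$. The planar case with $(H0)(H1)$ is the setting of \cite{GSR}.

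Matrices carry the operator norm. We write $(a\otimes k)h=(k\cdot h)a$, and $\Cof A$ for the cofactor matrix, so that
\begin{equation}\label{det}
\det(A+a\otimes k)=\det A+a\cdot(\Cof A)k.
\end{equation}

\subsection{Formal analysis}
Assume $(H0)(H1)$. The particle issued from $x$ should follow its guiding centre $Y(t,x)$, defined by
\begin{equation}\label{GC}
\begin{gathered}
\dot Y=w\,e(Y),\qquad \dot w=-\mu\,(e\cdot\nabla b)(Y),\\
Y(0,x)=x,\qquad w(0,x)=(u_0\cdot e)(x),\qquad \mu(x)=\frac{|u_0\wedge e|^2}{2b}(x).
\end{gathered}
\end{equation}
It turns around $Y$ on a circle of radius $\eps\sqrt{2\mu/b(Y)}$, through an angle close to $\Phi/\eps$, where
$$\Phi(t,x)=\int_0^tb(Y(s,x))\,ds .$$
When the position is differentiated in $x$, the factors $\eps$ and $1/\eps$ cancel. This adds to $DY$ a rotating matrix of rank one and of size one. By \eqref{det}, the smallest value of the Jacobian during one turn should therefore be
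\begin{equation}\label{defm}
m(t,x)=j-\sqrt{\frac{2\mu}{b(Y)}}\;\big|e(Y)\wedge(\Cof DY)\nabla\Phi\big|,\qquad j=\det DY.
\end{equation}
This leads us to set $M(t)=\essinf_x m(t,x)$ and, with $\inf\emptyset=+\infty$,
$$T_-=\inf\{t\ge0:\ M(t)\le0\},\qquad T_+=\inf\{t\ge0:\ M(t)<0\}.$$
None of these objects depends on $\eps$. The first term of \eqref{defm} measures focusing along the field lines. The second measures the loss of synchrony between neighbouring gyrations, a mechanism known for plasma oscillations since Dawson \cite{D}.

\subsection{Main results}
The first theorem needs neither $(H0)$ nor $(H1)$, and holds for every $\eps$.

\begin{Thm}\label{existence}
There is an absolute constant $c>0$ with the following property. Suppose that, for some $K>0$, $\|Du_0\|_{L^\infty}\le K$ and
\begin{equation}\label{K}
|u_0|\,\big(|\nabla\log b|+|De|+|D^2e|^{1/2}\big)\le K\quad\hbox{on }\{B\ne0\}.
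\end{equation}
Then for all $\eps>0$ there is a unique solution $(\rho_\eps,u_\eps)$ on $[0,c/K]$. It satisfies $|u_\eps|\le\|u_0\|_{L^\infty}$ and $0\le\rho_\eps\le8\|\rho_0\|_{L^\infty}$.
\end{Thm}

Under $(H0)(H1)$, condition \eqref{K} holds for every $u_0$ with some $K$, and the life span can be located precisely. Let $C^1_0$ be the Banach space of $C^1$ vector fields which tend to zero at infinity together with their gradient.

\begin{Thm}\label{lifespan}
Assume $(H0)(H1)$.

{\rm(i)} For every $u_0\in W^{1,\infty}$,
$$0<T_-\le\liminf_{\eps\to0}T_\eps\le\limsup_{\eps\to0}T_\eps\le T_+ .$$

{\rm(ii)} Let $0<T<T_-$. For small $\eps$, $u_\eps\in W^{1,\infty}([0,T]\times\R^3)$ and $\rho_\eps$ is bounded uniformly in $\eps$. If $\rho_0\equiv1$, then
$$\|\rho_\eps\|_{L^\infty([0,T]\times\R^3)}=\big(\min_{[0,T]}M\big)^{-1}+O(\eps).$$

{\rm(iii)} For all $u_0$ in a dense $G_\delta$ subset of $C^1_0$, one has $\lim_{\eps\to0}T_\eps=T_-=T_+$.
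\end{Thm}

By (ii), for all data, $T_-$ is exactly the time up to which the compression of the gas stays bounded uniformly in $\eps$. The equality $T_-=T_+$ does fail for some Lipschitz data (Remark \ref{gap}), and for those we do not determine the limit of $T_\eps$. In the following cases no genericity is needed. We write $f^-=\max(-f,0)$ and, when $B$ is parallel to $e_3$,
$$\Lambda=\sup_{\{b>0\}}|u_0\wedge e_3|\,|\nabla\log b|\in[0,+\infty].$$

\begin{Cor}\label{explicit}
{\rm(i)} Assume $(H0)(H1)$. If $b$ is constant, then
$$1/T_\eps\to\|(e\cdot\nabla(u_0\cdot e))^-\|_{L^\infty}.$$
If $e\equiv e_3$, then
$$1/T_\eps\to\max\big(\Lambda,\|(\partial_3u_{0,3})^-\|_{L^\infty}\big).$$
In the planar case with $\Lambda>0$, one has $T_\eps=1/\Lambda+O(\eps)$.

{\rm(ii)} In the planar case, without $(H0)(H1)$, one has $\limsup_{\eps\to0}T_\eps\le1/\Lambda$. Moreover $\inf_{\eps>0}T_\eps>0$ if and only if $\Lambda<\infty$.
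\end{Cor}

Under $(H0)(H1)$, the planar value $1/\Lambda$ can also be derived from the expansion of the Jacobian in \cite[Section 3]{GSR}.

We turn to the shape of the solution. For $t<T_-$ the map $Y(t,\cdot)$ will be shown to be a bi-Lipschitz bijection. For a function $f(t,x)$ we put $\tilde f(t,y)=f(t,Y^{-1}(t,y))$, and we set $\psi=\tilde\Phi$ and $\bar\rho=\tilde\rho_0/\tilde\jmath$.

\begin{Thm}\label{strong}
Assume $(H0)(H1)$ and let $T<T_-$. Suppose that $u_0\in W^{2,\infty}$, or that we are in the planar case. There is a Lipschitz vector field $U(t,y)$, independent of $\eps$ and given by \eqref{defU}, with $U\cdot e=0$ and $|U|^2=2\tilde\mu b$, such that the following holds. The equation
\begin{equation}\label{Kepler}
\theta_\eps+\frac1b\,\nabla\psi\cdot\big(e\wedge R(\theta_\eps)U\big)=\frac\psi\eps
\end{equation}
has a unique solution $\theta_\eps(t,y)$, and in $L^\infty([0,T]\times\R^3)$
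$$u_\eps=\tilde w\,e+R(\theta_\eps)U+O(\eps).$$
If moreover $\rho_0\in W^{1,\infty}$, then in the same norm
$$\rho_\eps=\frac{\bar\rho}{1+b^{-1}\nabla\psi\cdot R(\theta_\eps)U}+O(\eps).$$
In the planar case $\tilde w=0$, $\psi=tb$, $\bar\rho=\rho_0$ and $U=u_0$.
\end{Thm}

Up to a shift of the angle, \eqref{Kepler} is Kepler's equation with eccentricity
$$\kappa=|U|\,|e\wedge\nabla\psi|/b ,$$
and $\tilde m=\tilde\jmath\,(1-\kappa)$. In the planar case it is the phase equation of \cite{GSR}, up to the convention for the sense of rotation. The formula for the density corrects Theorem 4 of the arXiv version of \cite{GSR}, where $\rho_0$ is multiplied by the Jacobian instead of being divided by it.

\begin{Thm}\label{weak}
Assume $(H0)(H1)$ and let $T<T_-$. Then, weakly-$*$ in $L^\infty([0,T]\times\R^3)$,
$$\rho_\eps\rightharpoonup\bar\rho,\qquad \rho_\eps u_\eps\rightharpoonup\bar\rho\,\tilde w\,e,\qquad u_\eps\rightharpoonup\tilde w\,e+\tilde\mu\,(\nabla\psi)_\perp .$$
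\end{Thm}

Thus the mean momentum is parallel to the field, but in general the mean velocity is not. In the planar case $u_\eps\rightharpoonup\frac t2|u_0|^2\nabla\log b$, whereas the formal argument of \cite[Section 1.2]{GSR} suggests the limit zero.

\medskip
Like \cite{GSR}, we argue on the characteristics. We parametrize each of them by its own angle of gyration and filter out the rotation. This device was used for numerical purposes by Chartier, Crouseilles, Lemou, M\'ehats and Zhao \cite{CCLMZ}. What matters here is that derivatives in $x$ taken at a fixed angle lose no power of $\eps$, and that the derivative at a fixed time is recovered from them by the exact identity \eqref{key}.

Section 2 sets up this formulation and proves Theorem \ref{existence}. In Section 3 we expand the Jacobian by periodic averaging and prove Theorem \ref{lifespan} and Corollary \ref{explicit}. Section 4 returns to Eulerian variables and contains the proofs of Theorems \ref{strong} and \ref{weak}.

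\section{Formulation along the trajectories}

From now on the index $\eps$ is mostly omitted.

\subsection{The characteristics and their invertibility}
Define $(X,V)(t,x)$ by
\begin{equation}\label{ODE}
\dot X=V,\qquad\dot V=\frac1\eps V\wedge B(X),\qquad (X,V)(0,x)=(x,u_0(x)).
\end{equation}
Since $|V|=|u_0(x)|$, the solution is global, and it is a smooth function of $(t,x,u_0(x))$. Let $\DD$ be the set, of full measure, where $u_0$ is differentiable. For $x\in\DD$, the matrix $DX(t,x)$ and its determinant $J(t,x)$ exist for all $t$ and are continuous in $t$.

\begin{Lem}\label{char}
If there is a solution on $[0,T]$, then each $X(t,\cdot)$, $t\le T$, is a homeomorphism, $J>0$ on $[0,T]\times\DD$, and
\begin{equation}\label{Lagr}
u(t,X)=V,\qquad \rho(t,X)=\rho_0/J .
\end{equation}
Conversely, if the maps $X(t,\cdot)$, $t\le T$, are bijections with uniformly Lipschitz inverses, then \eqref{Lagr} defines a solution on $[0,T]$.
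\end{Lem}

\begin{proof}
Let $X'$ be the flow of $u$. The map $(t,x)\mapsto(t,X')$ is a locally bi-Lipschitz homeomorphism, so it preserves null sets. By the chain rule, $(X',u(t,X'))$ solves \eqref{ODE} for almost every $x$. By continuity it equals $(X,V)$ everywhere. As $X(t,\cdot)$ has a locally Lipschitz inverse, $J$ does not vanish on $[0,T]\times\DD$. It is positive since $J(0,x)=1$. Testing the continuity equation against $\varphi(t,X^{-1}(t,y))$ gives $\rho(t,X)J=\rho_0$.

For the converse, $X^{-1}$ is Lipschitz in $(t,y)$ because $V$ is bounded, and the same computations can be read backwards.
\end{proof}

\begin{Lem}\label{invert}
Let $P:[0,T]\times\R^3\to\R^3$ satisfy $P(0,\cdot)=\Id$, with $\partial_tP$ bounded and $L$-Lipschitz in $x$. Suppose that for each $t$, $\det DP(t,\cdot)\ge\delta>0$ almost everywhere. Then each $P(t,\cdot)$ is a bijection, and $P^{-1}$ is Lipschitz in $(t,y)$.
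\end{Lem}

\begin{proof}
We have $|(DP)^{-1}|\le N=(1+LT)^2/\delta$ almost everywhere. Suppose that $P(t_0,\cdot)$ has an $N$-Lipschitz inverse, as is the case for $t_0=0$. If $LN|t-t_0|\le1/2$, then $P(t,\cdot)\circ P(t_0,\cdot)^{-1}-\Id$ is $\frac12$-Lipschitz, so $P(t,\cdot)$ is a bi-Lipschitz bijection. Its inverse has differential $(DP)^{-1}$ almost everywhere, and is therefore again $N$-Lipschitz. Finitely many steps cover $[0,T]$. The Lipschitz bound in $t$ follows from the bound on $\partial_tP$.
\end{proof}

\subsection{The angle of gyration as a time variable}
Along a trajectory on which $B\neq0$, set
$$\phi(t,x)=\int_0^tb(X(s,x))\,ds,\qquad W=R(-\phi/\eps,X)V,$$
and define $Z=(\hat t,\hat X,\hat W)$, a function of $(\tau,x)$, by
$$Z(\phi(t,x),x)=(t,X(t,x),W(t,x)).$$
Write $\partial_h=h\cdot\nabla_x$. Differentiating $V=R(\phi/\eps,X)W$ in time, we see that the singular terms cancel and that $\dot W=-R^{-1}(\partial_VR)W$. For fixed vectors $h$ and $v$, the relations $\partial_\theta Rv=Rv\wedge e$ and $e\cdot\partial_he=0$ give
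$$\partial_\theta\big(R^{-1}(\partial_hR)v\big)=v\wedge R^{-1}\partial_he=v\wedge(\cos\theta\;\partial_he+\sin\theta\;e\wedge\partial_he).$$
We integrate from $\theta=0$, where $\partial_hR=0$, and obtain
\begin{equation}\label{Zeq}
\partial_\tau Z=F(\tau/\eps,Z),\qquad Z(0,x)=(0,x,u_0(x)),
\end{equation}
where
\begin{equation}\label{defF}
\begin{gathered}
F(\theta,t,x,v)=\frac1{b(x)}\,\big(1,\ Rv,\ \Omega\wedge v\big),\\
\Omega=\sin\theta\;\partial_{Rv}e+(1-\cos\theta)\;e\wedge\partial_{Rv}e .
\end{gathered}
\end{equation}
The field $F$ is a trigonometric polynomial in $\theta$, and depends neither on $t$ nor on $\eps$. Finally, differentiating $\hat X(\tau,x)=X(\hat t(\tau,x),x)$ at $x\in\DD$ yields
\begin{equation}\label{key}
DX(t,x)=D\hat X(\tau,x)-V(t,x)\otimes\nabla\hat t(\tau,x),\qquad\tau=\phi(t,x).
\end{equation}

\subsection{A priori estimates and uniform existence}
\begin{proof}[Proof of Theorem \ref{existence}]
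We claim that, with an absolute constant $C\geq1$,
\begin{equation}\label{apriori}
|DX(t,x_0)-\Id|\le CKt\qquad\hbox{for }x_0\in\DD,\quad 0\le t\le1/(4K).
\end{equation}

If $u_0(x_0)=0$, the particle is at rest. The linearization of \eqref{ODE} shows that the columns of $DV$ undergo a common rotation. Hence $|DV|\le K$, and \eqref{apriori} follows.

Otherwise, take $1/K$ as unit of time and $|u_0(x_0)|/K$ as unit of length. This changes $\eps$ and reduces us to $K=|u_0(x_0)|=1$. On the ball $\mathcal B$ of centre $x_0$ and radius $1/2$ we have $|u_0|\ge1/2$. By \eqref{K},
$$|\nabla\log b|+|De|+|D^2e|^{1/2}\le2\quad\hbox{on }\mathcal B\cap\{B\ne0\}.$$
Integrating $\nabla\log b$ along segments shows that $B$ vanishes either everywhere or nowhere in $\mathcal B$. Trajectories issued from points close to $x_0$ stay in $\mathcal B$ for $t\le1/4$.

If $B=0$ in $\mathcal B$, then $DX=\Id+tDu_0$ and \eqref{apriori} holds. If not, divide $B$ and $\eps$ by $b(x_0)$, so that $1/3\le b\le3$ in $\mathcal B$. The first derivatives of $F$ in $(x,v)$ are then bounded by an absolute constant for $x\in\mathcal B$ and $|v|\le2$. Since $\tau=\phi(t,x_0)\le3t$, Gronwall's lemma applied to the linearization of \eqref{Zeq} gives
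$$|DZ(\tau,x_0)-(0,\Id,Du_0(x_0))|\le Ct .$$
Together with \eqref{key} and $|V|=1$, this proves \eqref{apriori}.

Take $c=1/(4C)$. For $t\le c/K$ the map $X(t,\cdot)-\Id$ is locally Lipschitz, with differential bounded by $1/2$ almost everywhere. It is thus $\frac12$-Lipschitz. So $X(t,\cdot)$ is a bijection with a $2$-Lipschitz inverse, and $J\ge1/8$. Lemma \ref{char} concludes the proof.
\end{proof}

\section{Asymptotic study of the trajectories}

Unless stated otherwise, $(H0)(H1)$ are now in force. The symbol $O(\cdot)$ denotes bounds which are uniform for $\eps\le1$, for bounded $t$ or $\tau$, and for $x\in\R^3$ ($x\in\DD$ when derivatives in $x$ occur). The mean over $\theta\in[0,2\pi]$ is written $\langle\cdot\rangle$.

\subsection{Averaging}
If $\sigma'$ is Lipschitz and bounded below by a positive constant on $[0,S]$, an integration by parts gives, for integers $k\ne0$ and $s\le S$,
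\begin{equation}\label{nonstat}
\Big|\int_0^sa(s')\exp\big(ik\sigma(s')/\eps\big)\,ds'\Big|\le C\eps\,\|a\|_{W^{1,\infty}(0,S)} .
\end{equation}
The constant depends only on $S$, $\inf\sigma'$ and $\|\sigma''\|_{L^\infty}$.

Let $\bar F=\langle F\rangle$, and let $\bar Z=(\bar t,\bar X,\bar W)$ solve $\partial_\tau\bar Z=\bar F(\bar Z)$ with the same data as $Z$. Both flows preserve $|v|$, so we may cut off $F$ for large $|v|$. By $(H0)(H1)$, $F$ and its derivatives of order at most two in $z=(t,x,v)$ are then bounded. In particular $D\bar Z$ is bounded and Lipschitz in $\tau$ on bounded intervals.

Let $G$ be the primitive of $F-\bar F$ in $\theta$ which has mean zero. By \eqref{defF}, its $t$ and $x$ components are
\begin{equation}\label{G}
G^t=0,\qquad G^x=b^{-1}\,e\wedge Rv .
\end{equation}
Define $Z_1=(t_1,X_1,W_1)$ by the linear equation
\begin{equation}\label{Z1}
\begin{gathered}
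\partial_\tau Z_1=D_z\bar F(\bar Z)Z_1+\langle D_zF\,G\rangle(\bar Z),\\
Z_1(0,x)=-G(0,\bar Z(0,x)).
\end{gathered}
\end{equation}
It is independent of $\eps$, and is bounded and Lipschitz in $(\tau,x)$ for bounded $\tau$. The next lemma is classical periodic averaging (see \cite{SVM}). We include the proof to keep track of the regularity used.

\begin{Lem}\label{average}
One has $Z=\bar Z+O(\eps)$ and $DZ=D\bar Z+O(\eps)$. Moreover
\begin{equation}\label{second}
Z=\bar Z+\eps\,G(\tau/\eps,\bar Z)+\eps Z_1+O(\eps^2).
\end{equation}
\end{Lem}

\begin{proof}
Put $Z_a=\bar Z+\eps G(\tau/\eps,\bar Z)+\eps Z_1$. Then $Z_a=Z$ at $\tau=0$, and Taylor's formula gives
$$\partial_\tau Z_a-F(\tau/\eps,Z_a)=\eps H(\tau/\eps,\tau)+O(\eps^2),$$
where $H=D_zG\,\bar F+\partial_\tau Z_1-D_zF\,(G+Z_1)$ is evaluated along $\bar Z$. This is a trigonometric polynomial in $\theta$ whose coefficients are Lipschitz in $\tau$. Its mean vanishes by \eqref{Z1}. By \eqref{nonstat} the right-hand side has a primitive of size $O(\eps^2)$. Gronwall's lemma gives \eqref{second}, and hence $Z=\bar Z+O(\eps)$.

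The difference $E=DZ-D\bar Z$ vanishes at $\tau=0$ and satisfies
\begin{align*}
\partial_\tau E={}&D_zF(\tau/\eps,Z)E+\big(D_zF(\tau/\eps,Z)-D_zF(\tau/\eps,\bar Z)\big)D\bar Z\\
&+\big(D_zF(\tau/\eps,\bar Z)-D_z\bar F(\bar Z)\big)D\bar Z .
\end{align*}
The second term is $O(\eps)$. The third has a primitive of size $O(\eps)$, by \eqref{nonstat}. Gronwall's lemma gives $E=O(\eps)$.
\end{proof}

We next identify the averaged motion with \eqref{GC}.

\begin{Lem}\label{ident}
One has $\bar Z(\Phi(t,x),x)=(t,\,Y,\,we(Y)+\eta)$, where $\eta(t,x)$ is orthogonal to $e(Y)$ and $|\eta|^2=2\mu\,b(Y)$.
\end{Lem}

\begin{proof}
Use $t=\bar t$ as the time variable, and call $(y,\omega)$ the last two components of $\bar Z$. They satisfy
\begin{equation}\label{avflow}
\dot y=(\omega\cdot e)e,\qquad\dot\omega=\langle\Omega\rangle\wedge\omega,
\end{equation}
and $d\tau/dt=b(y)$. Write $\omega=w'e(y)+\eta$ with $\eta\cdot e(y)=0$. For $h=R\omega$, \eqref{defF} gives $e\wedge\Omega=R^{-1}\partial_he-\partial_he$, so that
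$$e\cdot(\Omega\wedge\omega)+\omega\cdot\partial_he=h\cdot\partial_he .$$
The mean of the left-hand side is $\dot w'$. On the right we use
$$\langle h\otimes h\rangle=w'^2\,e\otimes e+\tfrac12|\eta|^2(\Id-e\otimes e),$$
together with $|e|=1$ and $\nabla\cdot B=0$, to find
$$\dot w'=\tfrac12|\eta|^2\,\nabla\cdot e=-\frac{|\eta|^2}{2b}\,e\cdot\nabla b .$$
Since $w'^2+|\eta|^2$ is constant, it follows that $\frac d{dt}|\eta|^2=|\eta|^2\frac d{dt}\log b(y)$. Thus $|\eta|^2=2\mu b(y)$ and $(y,w')$ solves \eqref{GC}. Finally $d\tau/dt=b(Y)$ gives $\tau=\Phi$.
\end{proof}

\subsection{Asymptotics of $X$ and $DX$}
\begin{Prop}\label{expansion}
One has $\phi=\Phi+O(\eps)$, $X=Y+O(\eps)$, and
\begin{align}
V&=we(Y)+R(\phi/\eps,Y)\eta+O(\eps),\label{V}\\
DX&=DY+\frac{R(\phi/\eps,Y)\eta}{b(Y)}\otimes\nabla\Phi+O(\eps).\label{DX}
\end{align}
Consequently $J(t,x)=\JJ(t,x,\phi/\eps)+O(\eps)$, where
$$\JJ(t,x,\theta)=j+\frac{R(\theta,Y)\eta}{b(Y)}\cdot(\Cof DY)\nabla\Phi .$$
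\end{Prop}

\begin{proof}
By Lemmas \ref{average} and \ref{ident},
$$\bar t(\Phi,x)=t=\hat t(\phi,x)=\bar t(\phi,x)+O(\eps).$$
As $\partial_\tau\bar t\ge1/\|b\|_{L^\infty}$, we get $\phi=\Phi+O(\eps)$. Therefore the values of $Z$ and $DZ$ at $(\phi,x)$ differ by $O(\eps)$ from those of $\bar Z$ and $D\bar Z$ at $(\Phi,x)$. This gives the expansions of $X$ and of $V=R(\phi/\eps,X)W$.

Differentiating $\bar X(\tau,x)=Y(\bar t(\tau,x),x)$ and $\bar t(\Phi(t,x),x)=t$, we find, at $\tau=\Phi$,
$$DY=D\bar X-we(Y)\otimes\nabla\bar t,\qquad\nabla\bar t=-\nabla\Phi/b(Y).$$
Subtracting the first identity from \eqref{key} and using \eqref{V} gives \eqref{DX}. The expansion of $J$ follows from \eqref{det}.
\end{proof}

The proposition holds on every bounded time interval, whether or not the trajectories have crossed. This is what allows us to bound $T_\eps$ from above.

\subsection{Bounds on the life span}
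\begin{proof}[Proof of Theorem \ref{lifespan}, {\rm(i)} and {\rm(ii)}]
The vector $R(\theta,Y)\eta$ describes the circle of radius $\sqrt{2\mu b(Y)}$ orthogonal to $e(Y)$. Hence $\min_\theta\JJ=m$. On bounded time intervals $\JJ$ is Lipschitz in $t$, uniformly in $(x,\theta)$. So $M$ is continuous, and $M(0)=1$ gives $T_->0$.

On any time interval $I$ of length $2\pi\eps/b_-$, the angle $\phi/\eps$ takes every value modulo $2\pi$. Proposition \ref{expansion} therefore gives
\begin{equation}\label{minJ}
\min_{s\in I}J(s,x)=m(t,x)+O(\eps)\qquad\hbox{for }t\in I,\ x\in\DD .
\end{equation}

Let $T<T_-$. For each $t\le T$ we have $J(t,\cdot)\ge\min_{[0,T]}M-C\eps$ almost everywhere, and this lower bound is positive for small $\eps$. For fixed $\eps$, $V$ is Lipschitz on $[0,T]\times\R^3$, because $B$ and $u_0$ belong to $W^{1,\infty}$. Lemmas \ref{invert} and \ref{char} provide a solution on $[0,T]$, with $u$ Lipschitz and $\rho$ uniformly bounded. Since $J$ is continuous in $t$, \eqref{minJ} also shows that
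$$\essinf_{[0,T]\times\R^3}J=\min_{[0,T]}M+O(\eps).$$
With \eqref{Lagr}, this proves (ii) and the lower bound in (i).

If $M(t)<0$, pick $x\in\DD$ with $m(t,x)<0$. By \eqref{minJ}, for small $\eps$ the function $J(\cdot,x)$ takes a negative value in $[t,t+2\pi\eps/b_-]$. By Lemma \ref{char}, $T_\eps\le t+2\pi\eps/b_-$. Hence $\limsup T_\eps\le T_+$.
\end{proof}

\begin{Rem}
If $B,u_0\in W^{s,\infty}$ and $\rho_0\in W^{s-1,\infty}$ for an integer $s\ge1$, then \eqref{Lagr} and the lower bound on $J$ show that $(\rho,u)\in L^\infty([0,T];W^{s-1,\infty}\times W^{s,\infty})$ for $T<T_-$ and each small $\eps$.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{explicit}]
(i) Suppose $b$ is constant. Then $\nabla\Phi=0$, and $w=u_0\cdot e$ does not depend on $t$. Moreover $Y=S_{tw(x)}(x)$, where $S_s$ is the flow of $e$. Thus $DY=DS_{tw}\,(\Id+te\otimes\nabla w)$. Since $\nabla\cdot e=0$, we get $m=j=1+te\cdot\nabla w$, and Theorem \ref{lifespan}(i) applies.

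Suppose $e\equiv e_3$. Then $\partial_3b=0$, $Y=x+tu_{0,3}e_3$ and $\Phi=tb(Y)$. Hence $(\Cof DY)\nabla\Phi=tj\nabla b$, and
$$j=1+t\partial_3u_{0,3},\qquad m=j-t\,|j|\,|u_0\wedge e_3|\,|\nabla\log b| .$$
Put $\alpha=\|(\partial_3u_{0,3})^-\|_{L^\infty}$. For $t<1/\max(\alpha,\Lambda)$ we have $M(t)\ge(1-\alpha t)(1-\Lambda t)>0$. For $t>1/\alpha$, we have $m\le j<0$ on a set of positive measure. For $1/\Lambda<t<1/\alpha$, $j$ is positive and again $M(t)<0$. So $T_-=T_+=1/\max(\alpha,\Lambda)$.

In the planar case $M(t)=1-\Lambda t$. The constants in \eqref{minJ} are uniform on $[0,2/\Lambda]$. The two arguments in the previous proof thus apply at the times $1/\Lambda\mp C'\eps$, for $C'$ large, and give $T_\eps=1/\Lambda+O(\eps)$.

(ii) Let $x_0\in\DD$ satisfy $b(x_0)>0$ and $\lambda=(|u_0||\nabla\log b|)(x_0)>0$. Choose a planar field which satisfies $(H0)(H1)$ and equals $B$ near $x_0$. For that field $X=x+O(\eps)$. So, for small $\eps$ and bounded times, its trajectories issued near $x_0$ are also those of $B$. As $m(t,x_0)=1-\lambda t$, \eqref{minJ} and Lemma \ref{char} give $\limsup T_\eps\le1/\lambda$. Since $\DD$ is dense, $\limsup T_\eps\le1/\Lambda$. In particular $T_\eps\to0$ if $\Lambda=\infty$. If $\Lambda<\infty$, Theorem \ref{existence} applies, because $e$ is locally constant on $\{B\ne0\}$.
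\end{proof}

\subsection{Equality of the two bounds}
We now regard $Y$, $\Phi$ and $\omega=we(Y)+\eta$ as smooth functions of $t$ and of the initial point $(x,v)\in\R^6$ of \eqref{avflow}. For a $3\times3$ matrix $A$, which stands for $Du_0(x)$, we put
$$DY=D_xY+D_vY\,A,\qquad\nabla\Phi=\nabla_x\Phi+A^T\nabla_v\Phi .$$
Then $j$, $\JJ$ and $m=\min_\theta\JJ$ become functions of $(t,x,v,A)$. Their former values are obtained for $v=u_0(x)$ and $A=Du_0(x)$.

\begin{Lem}\label{nomin}
Fix $t$. If $m$ vanishes at $p_0=(x_0,v_0,A_0)$, then it takes negative values in every neighbourhood of $p_0$.
\end{Lem}

\begin{proof}
Suppose that $m\ge0$ near $p_0$. Then also $j\ge0$ near $p_0$. The map $\Sigma:(x,v)\mapsto(Y,\omega)$ is a diffeomorphism of $\R^6$, being the flow of \eqref{avflow} at time $t$.

\emph{First case: $j(p_0)=0$.} The polynomial $A\mapsto j(x_0,v_0,A)$ is affine in each entry of $A$, and hence harmonic. It has a local minimum equal to zero, so it vanishes identically. On the other hand $(D_xY,D_vY)$ has rank three, so its kernel has dimension three. This kernel and $\{0\}\times\R^3$ have a common complement in $\R^6$. That complement is the graph of a matrix $A$ for which $j(x_0,v_0,A)\ne0$, a contradiction.

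\emph{Second case: $j(p_0)>0$.} Near $p_0$, $D\Sigma$ maps the graph of $A$ onto the graph of a matrix $A'$. The map $(x,v,A)\mapsto(y,\omega,A')$, with $(y,\omega)=\Sigma(x,v)$, is a local homeomorphism; its inverse is obtained in the same way from $\Sigma^{-1}$. Let $(y_0,\omega_0,A_0')$ be the image of $p_0$. Fix $\theta$ such that $\JJ$ vanishes at $(p_0,\theta)$, and put
$$\Psi=\Phi\circ\Sigma^{-1},\qquad\xi(y,\omega)=R(\theta,y)\omega_\perp/b(y).$$
The chain rule gives $\nabla\Phi=DY^T(\nabla_y\Psi+A'^T\nabla_\omega\Psi)$. Hence $\JJ=jf$, with
$$f(y,\omega,A')=1+\xi\cdot\nabla_y\Psi+A'\xi\cdot\nabla_\omega\Psi .$$
The function $f$ vanishes at $(y_0,\omega_0,A'_0)$ and is nonnegative nearby. In particular $\xi(y_0,\omega_0)\neq0$. Since $f$ is affine in $A'$, we must have $\nabla_\omega\Psi(y_0,\omega_0)=0$.

It follows that, for every $A'$ close to $A'_0$, the function $f(\cdot,\cdot,A')$ vanishes at $(y_0,\omega_0)$ and has a local minimum there. At that point, therefore,
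$$D_{y,\omega}(\xi\cdot\nabla_y\Psi)+A'\xi\cdot D_{y,\omega}\nabla_\omega\Psi=0 .$$
As $A'\xi$ ranges over an open set, both $D_{y,\omega}\nabla_\omega\Psi$ and $D_{y,\omega}(\xi\cdot\nabla_y\Psi)$ vanish at $(y_0,\omega_0)$. But $\xi$ is linear in $\omega$, so at that point
$$0=\omega\cdot\nabla_\omega(\xi\cdot\nabla_y\Psi)=\xi\cdot\nabla_y\Psi+\xi\cdot\nabla_y(\omega\cdot\nabla_\omega\Psi)=\xi\cdot\nabla_y\Psi .$$
This gives $f(y_0,\omega_0,A_0')=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifespan}, {\rm(iii)}]
By $(H0)(H1)$, $m$ is Lipschitz in $(t,v,A)$ on bounded sets, uniformly in $x$. Hence $M(t)$ depends continuously on $u_0\in C^1_0$, and $T_+:C^1_0\to[0,+\infty]$ is upper semicontinuous. By Baire's theorem, its points of continuity form a dense $G_\delta$ set. Let $u_0$ be such a point. We may assume that $t=T_-(u_0)$ is finite, so that $M(t)=0$.

Since $m(t,x,0,0)=1$, the continuous function $m(t,x,u_0(x),Du_0(x))$ tends to $1$ at infinity. It therefore vanishes at some $x_0$. By Lemma \ref{nomin} there are points $(x_n,v_n,A_n)\to(x_0,u_0(x_0),Du_0(x_0))$ at which $m<0$. Take $\chi\in C_c^\infty$ equal to $1$ near the origin, and set
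$$u_n(x)=u_0(x)+\chi(x-x_n)\big(v_n-u_0(x_n)+(A_n-Du_0(x_n))(x-x_n)\big).$$
Then $u_n\to u_0$ in $C^1_0$, $u_n(x_n)=v_n$ and $Du_n(x_n)=A_n$. Thus $T_+(u_n)\le t$. By continuity $T_+(u_0)\le t=T_-(u_0)$, and (i) concludes the proof.
\end{proof}

\begin{Rem}\label{gap}
Here is an example with $T_-<T_+$. Let
$$H=\tfrac12\sin x_1\sin x_2,\qquad b=2+H,\qquad e=\big(-\partial_2H,\ \partial_1H,\ \sqrt{1-|\nabla H|^2}\big).$$
Take $u_0=e+\lambda\eta_0$, with $\eta_0$ smooth, orthogonal to $e$, and $\sup|\eta_0|=1$. Since $e\cdot\nabla b=\nabla\cdot e=0$, $Y$ is the flow of $e$, $j=1$ and $\Phi=tb(Y)$. So
$$M(t)=1-\lambda g(t),\qquad g(t)=t\sup_x|\eta_0(x)|\,|\nabla\log b(Y(t,x))| .$$
Along the trajectory issued from $x_0=(\pi/2,0,0)$, $|\nabla b|$ is positive and decays exponentially. If $\eta_0$ is supported close enough to $x_0$, we thus have $g(t_1)<g(1)$ for some $t_1>1$. The choice $1/\lambda=\max_{[0,t_1]}g$ gives $T_-<t_1<T_+$.
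\end{Rem}

\section{Asymptotics of the velocity and of the density}

Fix $T<T'<T_-$. On $[0,T']$ we have $j\ge m\ge\min_{[0,T']}M>0$. By Lemma \ref{invert}, $Y(t,\cdot)$ is a bijection and $Y^{-1}$ is Lipschitz in $(t,y)$. From $\Phi=\psi(t,Y)$ we get $(\Cof DY)\nabla\Phi=j\,\nabla\psi(t,Y)$, so that
\begin{equation}\label{JEuler}
\tilde\JJ(t,y,\theta)=\tilde\jmath\,\big(1+b^{-1}\nabla\psi\cdot R(\theta)\tilde\eta\big),\qquad\tilde m=\tilde\jmath\,(1-\kappa).
\end{equation}
In particular $1-\kappa$ is bounded below by a positive constant.

\subsection{Return to Eulerian variables}
\begin{proof}[Proof of Theorem \ref{strong}]
If $u_0\in W^{2,\infty}$, the first derivatives of $Y$ and $\Phi$ in $(t,x)$ are bounded and Lipschitz. As $j$ is bounded below, the same is true of the first derivatives of $Y^{-1}$. Hence $\psi\in W^{2,\infty}([0,T']\times\R^3)$ and $\tilde\jmath$ is Lipschitz. In the planar case these two facts hold for $u_0\in W^{1,\infty}$, since $\psi=tb$ and $j=1$.

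The map $\Xi=(\bar t,\bar X)$ sends $\{(\tau,x):0\le\tau\le\Phi(T',x)\}$ onto $[0,T']\times\R^3$. By Lemma \ref{ident}, its inverse is the Lipschitz map $(\psi,Y^{-1})$. With $t_1$ and $X_1$ given by \eqref{Z1}, we define the Lipschitz functions
\begin{equation}\label{defU}
\gamma=\partial_t\psi\;(t_1\circ\Xi^{-1})+\nabla\psi\cdot(X_1\circ\Xi^{-1}),\qquad U=R(-\gamma)\tilde\eta .
\end{equation}

Fix $(t,y)\in[0,T]\times\R^3$, and let $x=X^{-1}(t,y)$ and $\tau=\phi(t,x)$. Since $\tau=\Phi(t,x)+O(\eps)$, the point $(\tau,x)$ lies in the domain of $\Xi$ for small $\eps$. By \eqref{second} and \eqref{G},
$$(t,y)=\Xi(\tau,x)+\eps\Big(t_1,\ X_1+\frac{e\wedge R(\tau/\eps)\bar W}{b}\Big)+O(\eps^2),$$
where $t_1,X_1,\bar W$ are evaluated at $(\tau,x)$, and $b,e,R$ at $\bar X(\tau,x)$. In particular $(\tau,x)=\Xi^{-1}(t,y)+O(\eps)$. Keeping the angle $\tau/\eps$ unchanged, we may thus evaluate all the Lipschitz coefficients at $\Xi^{-1}(t,y)$ and at $y$ instead, at the cost of another $O(\eps^2)$.

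We now apply $\psi$, and use Taylor's formula together with $\psi(\Xi(\tau,x))=\tau$. After division by $\eps$ we obtain, at the point $(t,y)$,
$$\frac\psi\eps=\frac\tau\eps+\gamma+\frac1b\,\nabla\psi\cdot\big(e\wedge R(\tau/\eps)\tilde\eta\big)+O(\eps).$$
Set $\vartheta=\tau/\eps+\gamma$, so that $R(\tau/\eps)\tilde\eta=R(\vartheta)U$. Let $k(\theta)$ be the left-hand side of \eqref{Kepler}, as a function of the angle. We have shown that $k(\vartheta)=\psi/\eps+O(\eps)$. Now
$$k'(\theta)=1+b^{-1}\nabla\psi\cdot R(\theta)U\ge1-\kappa$$
is bounded below by a positive constant. Therefore \eqref{Kepler} has a unique solution $\theta_\eps$, and $\vartheta=\theta_\eps+O(\eps)$.

Since $x=Y^{-1}(t,y)+O(\eps)$, Proposition \ref{expansion} and \eqref{JEuler} give
$$V(t,x)=\tilde we+R(\theta_\eps)U+O(\eps),\qquad J(t,x)=\tilde\jmath\;k'(\theta_\eps)+O(\eps),$$
the second relation for $x\in\DD$. If $\rho_0$ is Lipschitz, then also $\rho_0(x)=\tilde\rho_0+O(\eps)$. Both expansions now follow from \eqref{Lagr}.

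It remains to show that $\gamma=0$ in the planar case. There $\Omega=0$, $\bar X=x$, $\eta=u_0$ and $W_1=0$. Equation \eqref{Z1} reduces to
$$\partial_\tau t_1=-b^{-2}X_1\cdot\nabla b,\qquad\partial_\tau X_1=-b^{-3}\langle q\,Ru_0\rangle,\qquad q=\nabla b\cdot(e\wedge Ru_0).$$
As $\partial_\theta q=\nabla b\cdot Ru_0$, we have $\partial_\tau X_1\cdot\nabla b=-b^{-3}\langle q\,\partial_\theta q\rangle=0$. So $X_1\cdot\nabla b$ is independent of $\tau$, and at $\tau=tb$ we find $t_1=-t\,X_1\cdot\nabla b/b$. Hence $\gamma=bt_1+t\,\nabla b\cdot X_1=0$ and $U=u_0$.
\end{proof}

\subsection{Weak limits}
\begin{proof}[Proof of Theorem \ref{weak}]
The three families are bounded in $L^\infty$, so it suffices to test them against $\varphi\in C^1_c([0,T]\times\R^3)$. By \eqref{Lagr},
$$\iint(\rho,\ \rho u,\ u)\,\varphi\;dy\,dt=\iint(\rho_0,\ \rho_0V,\ JV)\,\varphi(t,X)\;dx\,dt ,$$
and only a bounded set of points $x$, independent of $\eps$, contributes.

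Fix $x\in\DD$. By Proposition \ref{expansion}, the integrand on the right is, up to $O(\eps)$, a trigonometric polynomial in $\phi/\eps$ whose coefficients are uniformly Lipschitz in $t$. Moreover $\partial_t\phi=b(X)\ge b_-$ and $|\partial_t^2\phi|\le\|\nabla b\|_{L^\infty}\|u_0\|_{L^\infty}$. By \eqref{nonstat}, we may replace this polynomial by its mean in the time integral, with an error $O(\eps)$. We have
$$\langle R\eta\rangle=0,\qquad\langle R\eta\otimes R\eta\rangle=\mu\,b\,(\Id-e\otimes e).$$
In view of \eqref{JEuler}, the limit is therefore
$$\iint\Big(\rho_0,\ \rho_0\,we,\ j\,\big(we+\mu(\nabla\psi)_\perp\big)\Big)\,\varphi\;dx\,dt,$$
where $e$, $\nabla\psi$ and $\varphi$ are evaluated along $Y$. The change of variables $y=Y(t,x)$, whose Jacobian is $j$, gives the result.
\end{proof}

\end{document}
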